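\documentclass[12pt]{amsart}
\usepackage{amsthm, amsmath, amssymb, fullpage, enumitem, hyperref}

\newcommand{\mbf}{\mathbb{F}}
\newcommand{\mbz}{\mathbb{Z}}
\newcommand{\mbp}{\mathbb{P}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfq}{\mathfrak{q}}
\newcommand{\mco}{\mathcal{O}}
\newcommand{\mci}{\mathcal{I}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\fte}{\operatorname{Fte}}
\newcommand{\ufte}{\operatorname{UFte}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\proj}{\operatorname{Proj}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\GL}{\operatorname{GL}}
\renewcommand{\phi}{\varphi}

\theoremstyle{definition}
\newtheorem{sthm}{Theorem}[section]
\newtheorem{sdef}[sthm]{Definition}
\newtheorem{slem}[sthm]{Lemma}
\newtheorem{sprop}[sthm]{Proposition}
\newtheorem{scor}[sthm]{Corollary}
\newtheorem{srmk}[sthm]{Remark}
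\newtheorem{sex}[sthm]{Example}
\newtheorem*{mthm}{Theorem}

\begin{document}
\title{Uniform Frobenius test exponents for modular invariant rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in the ring of invariants of any finite linear group, over any field of prime characteristic, one power of the Frobenius map computes the Frobenius closure of every ideal. For all subgroups of $\GL_n(\mbf_Q)$, the $Q^{n-1}$-th power suffices. Such a uniform exponent also exists for subspace arrangements, cohomology rings of finite groups, and two-dimensional quotient singularities. We characterize its existence by a splitting condition, and we classify the reduced standard graded rings of pure dimension two that have one.
\end{abstract}

\maketitle

\section{Introduction}

An element $x$ of a ring $R$ of prime characteristic $p$ lies in the Frobenius closure $I^F$ of an ideal $I$ if $x^{p^e}\in I^{[p^e]}$ for some $e$. The least $e$ that works for all $x\in I^F$ is the Frobenius test exponent $\fte I$. Katzman and Sharp \cite{KS} asked whether $\fte I$ is bounded as $I$ ranges over all ideals of $R$, or at least over the parameter ideals when $R$ is local. Brenner \cite[Theorem~2.4]{Bre} showed that the first question has a negative answer for the cone over a supersingular elliptic curve.

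We prove that both questions have a positive answer for the invariant rings of finite groups. When $p$ divides the order of the group, these rings need be neither Cohen-Macaulay nor $F$-pure.

\begin{mthm}[Theorem~\ref{thm: finite field}, Corollary~\ref{cor: linear}]
Let $k$ be a field of characteristic $p>0$, let $G\subset \GL_n(k)$ be a finite group, and let $R=k[x_1,\ldots,x_n]^G$. There is a power $q$ of $p$ such that
\[(I^F)^{[q]}=I^{[q]}\quad\text{for every ideal $I$ of $R$.}\]
If the entries of $G$ lie in a finite field with $Q$ elements, then one may take $q=Q^{n-1}$.
\end{mthm}

For parameter ideals, a bound is known in Cohen-Macaulay rings \cite{KS}, generalized Cohen-Macaulay rings \cite{HKSY}, weakly $F$-nilpotent rings \cite{Quy}, and generalized weakly $F$-nilpotent rings \cite{Mad}. These results assume that the lower local cohomology has finite length modulo its nilpotent part, whereas we assume nothing about local cohomology. Much less is known for arbitrary ideals. Dao, Maddox and Pandey obtained a bound when $R$ has a finite purely inseparable extension that is $F$-pure \cite[Theorem~4.4, Remark~4.5]{DMP}, and Maddox and Singh obtained one for affine semigroup rings; see the survey \cite[Section~1.2]{MM}.

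Our starting point is that the $F$-pure ring in \cite{DMP} need not be finite over $R$. It is enough that the inclusion $R\subset R^{1/q}$ factor through it. Over a finite field, we give a formula that exhibits every representation as a retract, up to Frobenius, of a permutation representation. The same formula handles subspace arrangements and the cohomology rings of finite groups (Corollary~\ref{cor: cohomology}). Over other fields, and for nonlinear actions, we instead average over the group one stratum at a time.

\begin{mthm}[Theorem~\ref{thm: stratified}, Corollary~\ref{cor: local}]
Let a finite group $G$ act on a reduced, $F$-finite Noetherian ring $S$. If the action admits a regular stratification (Definition~\ref{def: stratification}), then $\fte I$ is bounded over all ideals $I$ of $S^G$. This applies to every finite group of $k$-automorphisms of $k[[x,y]]$, where $k$ is algebraically closed.
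\end{mthm}

Some hypothesis on the action is needed, even when $S$ is a polynomial ring (Example~\ref{ex: nonlinear}). To prove this we show that a uniform exponent is detected by a single linear map.

\begin{mthm}[Theorem~\ref{thm: criterion}]
Let $R$ be a reduced, finitely generated algebra over a perfect field, all of whose irreducible components have dimension at least two. Then $\fte I\le e$ for all ideals $I$ if and only if some $R$-linear map $R^{1/p^{e+1}}\to R^{1/p^e}$ sends $1$ to $1$.
\end{mthm}

This criterion also lets us place Brenner's example in a complete classification.

\begin{mthm}[Theorem~\ref{thm: curves}]
Let $R$ be a reduced standard graded ring of pure dimension two over an algebraically closed field. Then $\fte I$ is bounded over all ideals $I$ if and only if each connected component of $\proj R$ either is a union of rational curves, or has as its normalization an ordinary elliptic curve mapping bijectively onto it.
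\end{mthm}

We do not treat parameter ideals in arbitrary local rings or invariants of groups of positive dimension, and our bounds are explicit only for actions defined over a finite field.

\section{Preliminaries}

All rings are commutative and of prime characteristic $p$. We write $q=p^e$ and $q'=p^{e'}$. For a reduced ring $R$, we write $R_\perf=\bigcup_q R^{1/q}$. Every finitely generated $R$-submodule of $R_\perf$ lies in some $R^{1/q}$.

\subsection{Uniform test exponents}

\begin{sdef}
The \textbf{uniform Frobenius test exponent} of $R$ is
\[\ufte R=\sup\{\fte I\mid I\subset R\text{ is an ideal}\}\in\mathbb N\cup\{\infty\}.\]
Here $R$ need not be Noetherian, and $\fte I=\infty$ if no exponent works for $I$.
\end{sdef}

If $R$ is reduced, then $I^F=IR_\perf\cap R$, and $\fte I\le e$ if and only if $I^F\subset IR^{1/q}$. Frobenius closure commutes with localization, so $\ufte R$ also bounds the test exponents of all ideals in all local rings of $R$.

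\begin{slem}\label{lem: descent}
Let $R\to R'$ be a ring homomorphism.
\begin{enumerate}[label=(\alph*)]
\item If it is faithfully flat, then $\ufte R\le \ufte R'$.
\item Suppose that $x^{p^m}=0$ for each $x$ in the kernel, and that $y^{p^m}$ lies in the image for each $y\in R'$. Then $\ufte R\le \ufte R'+2m$.
\end{enumerate}
\end{slem}

\begin{proof}
Let $e=\ufte R'<\infty$ and let $x\in I^F$. Then $x^q=\sum y_ix_i^q$ in $R'$, with $x_i\in I$ and $y_i\in R'$. In case (a), this gives $x^q\in I^{[q]}$. In case (b) we argue as in \cite[Theorem~4.1]{DMP}: taking $p^m$-th powers shows that $x^{qp^m}\in I^{[qp^m]}$ modulo the kernel, and taking them again removes the kernel.
\end{proof}

\subsection{Bounded splittings}

\begin{sdef}
Let $R$ be reduced. A map into $R_\perf$ is \textbf{bounded} if its image lies in some $R^{1/q}$. A \textbf{bounded splitting} of $R$ is a bounded $R$-linear map $\phi:R_\perf\to R_\perf$ with $\phi(1)=1$. It has \textbf{level $e$} if its image lies in $R^{1/p^e}$.
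\end{sdef}

If $r$ is a power of $p$ and $\phi$ is $R$-linear, we write $\phi^{1/r}$ for the $R^{1/r}$-linear map $x\mapsto\phi(x^r)^{1/r}$. If $R$ is graded, the degree-preserving component of a bounded splitting is again a bounded splitting.

The last part of the next proof replaces modules by ideals, in the spirit of \cite{Hoc}.

\begin{sthm}\label{thm: criterion}
Let $R$ be a reduced ring, and consider the following conditions.
\begin{enumerate}[label=(\alph*)]
\item There is an $R$-linear map $\psi:R^{1/pq}\to R^{1/q}$ with $\psi(1)=1$.
\item $R$ has a bounded splitting of level $e$.
\item $\ufte R\le e$.
\end{enumerate}
Then (a) and (b) are equivalent, and they imply (c). All three are equivalent if $R$ is finitely generated over a perfect field and all its irreducible components have dimension at least two.
\end{sthm}

\begin{proof}
Restriction shows that (b) implies (a). Assume (a). The map
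\[\psi_j=\psi^{1/p^j}:R^{1/p^{j+1}q}\to R^{1/p^jq}\]
is $R^{1/p^j}$-linear and fixes $1$, so it fixes $R^{1/p^j}$ pointwise. For $x\in R_\perf$, the element $\psi_0\psi_1\cdots\psi_j(x)\in R^{1/q}$ is therefore independent of $j\gg0$, and this defines a splitting of level $e$. If $\phi$ is such a splitting and $x\in IR_\perf\cap R$, then $x=\phi(x)\in IR^{1/q}$. Thus (b) implies (c).

Now assume (c) and the additional hypotheses. Put $M=R^{1/q}$ and $M'=R^{1/pq}$. Present the $R$-module $M'$ by generators $g_0=1,g_1,\ldots,g_n$ and relations $\sum_j a_{ij}g_j=0$ for $1\le i\le r$. Let $u\in R^r$ be the column $(a_{i0})_i$, and let $N\subset R^r$ be the span of the other columns. Then $u\in NM'$, and (a) holds exactly when $u$ lies in the submodule $NM$ of $M^r$.

Suppose $u\notin NM$. By Krull's intersection theorem, there are a maximal ideal $\mfm$ and an integer $t$ such that $u\notin N'M$, where $N'=N+\mfm^tR^r$. The normalization $\overline M$ of the ring $M$ is a finite $R$-module, and its maximal ideals have height at least two. Hence $\mfm$ contains an $\overline M$-regular sequence $x,z$. By the Artin-Rees lemma, we may choose $s\ge1$ with $\mfm^s\overline M\cap M\subset\mfm^tM$. Let $y\in R^r$ have entries $y_i=x^{s(i-1)}z^{s(r-i)}$. If $w\in M^r$ and $y\cdot w=0$, then each $w_i$ lies in $(x^s,z^s)\overline M$, because the regular sequence $x^s,z^s$ is quasi-regular. So $w\in\mfm^tM^r\subset N'M$.

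Consider the ideal $I=y\cdot N'$. The element $y\cdot u$ lies in $IM'\cap R\subset I^F$, so by (c) it lies in $IM=y\cdot(N'M)$. Thus $y\cdot(u-v)=0$ for some $v\in N'M$. The previous paragraph gives $u\in N'M$, a contradiction.
\end{proof}

In particular, $R$ has a splitting of level $0$ exactly when it is $F$-split.

\begin{scor}\label{cor: retract}
Let $R$ be reduced. If the inclusion $R\subset R^{1/q}$ is a composition of ring homomorphisms $R\to T\to R^{1/q}$ with $T$ an $F$-split ring, then $R$ has a bounded splitting of level $e$, and so $\ufte R\le e$.
\end{scor}

\begin{proof}
Take the composition $R_\perf\to T_\perf\to T\to R^{1/q}$.
\end{proof}

\subsection{The transfer}

Let a finite group $G$ act on a ring $A$. The \textbf{transfer} is the map $\Tr(a)=\sum_{g\in G}g(a)$. For $g\in G$, let $\Fix(g)\subset\spec A$ be the zero set of the elements $g(a)-a$. A prime is \textbf{wild} if it lies in $\Fix(g)$ for some $g$ of order $p$. We recall a standard fact.

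\begin{slem}\label{lem: transfer}
Every prime $\mfq$ of $A$ that contains $\Tr(A)$ is wild.
\end{slem}

\begin{proof}
After inverting $A^G\setminus\mfq$, we may assume that the conjugates of $\mfq$ are maximal ideals. Let $D$ be the stabilizer of $\mfq$, and let $H$ be the kernel of its action on the field $A/\mfq$. By the linear independence of characters, there is a $\beta\in A/\mfq$ with $\sum_{g\in D/H}g(\beta)\ne0$. Choose a lift $b$ of $\beta$ that lies in all other conjugates of $\mfq$. Modulo $\mfq$, we have $0=\Tr(b)=|H|\sum_{g\in D/H}g(\beta)$. So $H$ has an element of order $p$.
\end{proof}

\section{The Frobenius map and permutation representations}\label{sec: finite fields}

In this section, $\mbf$ is a field with $Q=p^a$ elements and $k$ is a field containing $\mbf$. For a finite-dimensional $\mbf$-vector space $V$, write $k[V]=k\otimes_\mbf\operatorname{Sym}(V^*)$.

\subsection{An interpolation formula}

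Let $n=\dim V$. For each nonzero vector $u\in V$, define
\[P_u=\prod_{\ell\in V^*,\ \ell(u)=1}\ell\qquad\text{and}\qquad c_u=-P_u^{1/Q^{n-1}}\in k[V]^{1/Q^{n-1}}.\]
The product has $Q^{n-1}$ factors, so $c_u$ is homogeneous of degree one.

\begin{slem}\label{lem: interpolation}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Let $f:V'\to V$ be an injective linear map. Then $f^*c_u=c_{u'}$ if $u=f(u')$, and $f^*c_u=0$ if $u\notin f(V')$.
\item For each $\ell\in V^*$, we have $\ell=\sum_{u\ne0}\ell(u)\,c_u$.
\end{enumerate}
\end{slem}

\begin{proof}
If $u\notin f(V')$, some factor of $P_u$ vanishes on $f(V')$. If $u=f(u')$, then each factor of $P_{u'}$ is the restriction of exactly $Q^{n-\dim V'}$ factors of $P_u$. This proves (a).

We prove (b) by induction on $n$. If $n=1$, then $\ell(u)P_u=\ell$ for each of the $Q-1$ vectors $u$, so the sum is $-(Q-1)\ell=\ell$. Let $n\ge2$. The $Q^{n-1}$-th power of the difference of the two sides is
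\[\ell^{Q^{n-1}}+\sum_{u\neq 0}\ell(u)P_u,\]
a form of degree $Q^{n-1}$. By (a) and induction, it restricts to zero in $k[V']$ for every hyperplane $V'\subset V$. It is therefore divisible by $(Q^n-1)/(Q-1)>Q^{n-1}$ pairwise nonproportional linear forms, so it is zero.
\end{proof}

\begin{srmk}
The forms $P_u$ are the invariants of M\`ui \cite{Mui}. Closely related splittings of Frobenius limits of symmetric powers are known in the theory of unstable modules and generic representations; see Campbell and Selick \cite{CS} and Kuhn \cite{Kuh}. We combine the formula with the observation of Hochster and Huneke \cite{HH} that invariant rings of permutation groups are $F$-pure.
\end{srmk}

Let $T_V=k[X_u\mid 0\ne u\in V]$ be a polynomial ring. An injective linear map $f:V'\to V$ induces $f^*:T_V\to T_{V'}$, which sends $X_{f(u')}$ to $X_{u'}$ and the other variables to zero. For $q\ge Q^{n-1}$, define $k$-algebra homomorphisms
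\begin{equation}\label{eq: retract}
k[V]\xrightarrow{\ \alpha\ }T_V\xrightarrow{\ \beta\ }k[V]^{1/q},\qquad
\alpha(\ell)=\sum_{u\ne0}\ell(u)X_u,\qquad \beta(X_u)=c_u.
\end{equation}
By Lemma~\ref{lem: interpolation}, $\beta\alpha$ is the inclusion, and both maps commute with every $f^*$.

Fix a $k$-linear map $\lambda:k^{1/p}\to k$ with $\lambda(1)=1$. Let $\sigma:T_V^{1/p}\to T_V$ apply $\lambda$ to coefficients, fix the monomials with integer exponents, and kill all other monomials. This is a Frobenius splitting of $T_V$, and it too commutes with every $f^*$.

\subsection{Explicit bounds}

If $Z$ is the union of a finite family of linear subspaces $L$ of $V$, we write $k[Z]$ for the quotient of $k[V]$ by the intersection of their ideals. The case $Z=V$ gives the polynomial ring.

\begin{sthm}\label{thm: finite field}
Let $V$ be an $\mbf$-vector space of dimension $n\ge1$, let $G\subset\GL(V)$, and let $Z$ be the union of a $G$-stable family of subspaces of $V$. Put $R=k[Z]^G$. Then the inclusion $R\subset R^{1/Q^{n-1}}$ factors through an $F$-split ring. In particular,
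\[\ufte R\le a(n-1).\]
\end{sthm}

\begin{proof}
Let $q=Q^{n-1}$ and let $J=\bigcap_L\ker(T_V\to T_L)$, where $L$ runs over the family. The maps $\alpha$, $\beta$ and $\sigma$ commute with restriction to each $L$ and with the action of $G$. So \eqref{eq: retract} induces equivariant maps $k[Z]\to T_V/J\to k[Z]^{1/q}$, and $\sigma$ induces an equivariant Frobenius splitting of $T_V/J$. Taking invariants, we see that $R\subset R^{1/q}$ factors through the $F$-split ring $(T_V/J)^G$. Now apply Corollary~\ref{cor: retract}.
\end{proof}

\begin{sex}
Let $\mbz/p$ act on $k[x_1,y_1,\ldots,x_m,y_m]$ by $x_i\mapsto x_i$ and $y_i\mapsto y_i+x_i$, where $m\ge3$. The invariant ring has dimension $2m$ and depth $m+2$ by \cite{ES}. Translations in the variables $y_i$ commute with the action, so the locus where it fails to be Cohen-Macaulay has dimension at least $m$. Nevertheless, $\fte I\le 2m-1$ for every ideal $I$ and every $p$.
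\end{sex}

\begin{scor}\label{cor: cohomology}
Let $\Gamma$ be a finite group. Let $H$ be the cohomology ring $H^*(\Gamma,\mbf_p)$ if $p=2$, and its even part if $p$ is odd. Then $\ufte H$ is finite.
\end{scor}

\begin{proof}
Let $R=\varprojlim\mbf_p[E]$. The limit is taken over the category of elementary abelian $p$-subgroups $E$ of $\Gamma$, whose morphisms are the injections induced by conjugation. By Quillen's theorem \cite[Theorem~7.1]{Qui}, the restriction map $H\to R$ satisfies the hypothesis of Lemma~\ref{lem: descent}(b) for some $m$. Take $\mbf=k=\mbf_p$ and pass to the limit in \eqref{eq: retract}. For large $q$, this factors $R\subset R^{1/q}$ through $\varprojlim T_E$, which is $F$-split by the limit of the maps $\sigma$. So $\ufte R$ is finite, and hence so is $\ufte H$.
\end{proof}

\section{Bounded splittings of finite quotients}\label{sec: quotients}

We now allow arbitrary fields and nonlinear actions. When $p$ divides $|G|$, a splitting cannot be averaged over $G$. However, we may divide by a high root of a transfer, provided that the conjugates of the splitting already agree where that transfer vanishes.

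\subsection{Lifting from the wild locus}

The next lemma combines the lifting argument behind Fedder's criterion \cite{Fed} with this form of averaging.

\begin{slem}\label{lem: lifting}
Let a finite group $G$ act on an $F$-finite regular ring $A$. Let $J$ be a $G$-stable radical ideal contained in every wild prime. Let $\psi:A_\perf\to(A/J)_\perf$ be a bounded, equivariant $A$-linear map with $\psi(1)=1$. Then $\psi$ lifts to an equivariant bounded splitting of $A$.
\end{slem}

\begin{proof}
Each $x\in J$ is a root of $\prod_g(X-g(x))$, so $J$ is the radical of the ideal generated by $J^G$. By Lemma~\ref{lem: transfer}, it is also the radical of the ideal generated by the elements $x\Tr(b)=\Tr(xb)$ with $x\in J^G$ and $b\in A$. Hence $J=\sqrt{(t_1,\ldots,t_r)}$ for some transfers $t_i$. We lift $\psi$ one step at a time through the rings $A/\sqrt{(t_1,\ldots,t_j)}$, from $j=r$ down to $j=0$.

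It thus suffices to treat the following situation. The ring $B$ is a reduced equivariant quotient of $A$, we have $t=\Tr(b)$ in $B$ and $K=\sqrt{tB}$, and $\psi:A_\perf\to(B/K)^{1/q}$ is equivariant and $A$-linear with $\psi(1)=1$. We must lift $\psi$ to a map $A_\perf\to B^{1/q'}$ with the same properties.

By Kunz's theorem, $A^{1/p^{i+1}}$ is the direct sum of $A^{1/p^i}$ and a projective $A$-module, for each $i$. So $A_\perf$ is the direct sum of $A$ and a projective module. Therefore $\psi$ has an $A$-linear lift $\chi:A_\perf\to B^{1/q}$ with $\chi(1)=1$. Each conjugate $\chi_g=g\chi g^{-1}$ is another such lift, so $\chi_g-\chi$ takes values in $K^{1/q}$ and kills $1$.

Choose $q'\geq q$ such that $K^{q'/q}\subset t^2B$. Then
\[K^{1/q}\subset t^{2/q'}B^{1/q'}\subset t^{1/q'}K^{1/q'}.\]
Moreover, multiplication by $t^{1/q'}$ is injective on $K^{1/q'}$. Indeed, an element of $K^{1/q'}$ has a power divisible by $t$, so it is nilpotent if $t^{1/q'}$ kills it. Thus division by $t^{1/q'}$ is a well-defined $B$-linear map $K^{1/q}\to K^{1/q'}$. Set
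\[\phi=\chi+\sum_{g\in G}g(b)^{1/q'}\,\frac{\chi_g-\chi}{t^{1/q'}}.\]
This is an $A$-linear lift of $\psi$ with values in $B^{1/q'}$, and $\phi(1)=1$. Since $\sum_g g(b)^{1/q'}=t^{1/q'}$, we have
\[t^{1/q'}\phi=\sum_{g\in G}g(b)^{1/q'}\chi_g,\]
and the right side is equivariant. For $h\in G$, the map $h\phi h^{-1}-\phi$ takes values in $K^{1/q'}$ and is killed by $t^{1/q'}$. So it is zero, and $\phi$ is equivariant.
\end{proof}

\subsection{Regular stratifications}

For a closed subset $Y\subset\spec S$, let $\mco(Y)$ be the corresponding reduced quotient of $S$. Recall that the \textbf{weak normalization} of a domain consists of the elements of its fraction field having some $p^e$-th power in the domain.

\begin{sdef}\label{def: stratification}
Let a finite group $G$ act on a reduced, $F$-finite Noetherian ring $S$. A \textbf{regular stratification} is a finite $G$-stable set of irreducible closed subsets of $\spec S$, called \textbf{strata}, with the following properties.
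\begin{enumerate}[label=(\alph*)]
\item The irreducible components of $\spec S$ are strata.
\item For each stratum $W$, the weak normalization of $\mco(W)$ is regular.
\item For all strata $W,W'$ and each $g\in G$ of $p$-power order, the sets $W\cap W'$ and $W\cap\Fix(g)$ are (possibly empty) unions of strata.
\end{enumerate}
\end{sdef}

\begin{sthm}\label{thm: stratified}
If the action of $G$ on $S$ admits a regular stratification, then $S$ has an equivariant bounded splitting. Consequently, $S^G$ has a bounded splitting, and $\ufte S^G$ is finite.
\end{sthm}

\begin{proof}
We have $(S^{1/q})^G=(S^G)^{1/q}$ for all $q$, so an equivariant bounded splitting of $S$ restricts to a bounded splitting of $S^G$. By Theorem~\ref{thm: criterion}, it remains to prove the first assertion.

Let $Y$ be a $G$-stable union of strata. Call a bounded splitting of $\mco(Y)$ \emph{good} if it is equivariant and preserves the radical ideal in $\mco(Y)_\perf$ of each stratum contained in $Y$. We show that a good splitting exists by induction on the number of such strata. The case $Y=\emptyset$ is trivial, and the case $Y=\spec S$ is the theorem.

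Let $W$ be a maximal stratum in $Y$, and let $W=W_1,\ldots,W_m$ be its distinct translates. Let $Y'$ be the union of the other strata in $Y$. It is $G$-stable, it contains no $W_i$, and it contains every stratum properly contained in some $W_i$. By property (c), the set $\partial=W\cap Y'$ is a union of strata, and $W_i\cap W_j\subset Y'$ for $i\ne j$.

Let $A$ be the weak normalization of $\mco(W)$. It is finite over $\mco(W)$, since $F$-finite Noetherian rings are excellent. So $\mco(W)\subset A\subset\mco(W)^{1/r}$ for some power $r$ of $p$. We identify $\spec A$ with $W$, and we let $J\subset A$ be the radical ideal of $\partial$. Let $N$ be the stabilizer of $W$ in $G$, and let $\overline N$ be its image in the automorphism group of $A$.

Every wild prime for $\overline N$ lies in $\partial$. Indeed, an element $\overline g\in\overline N$ of order $p$ lifts to an element $g\in N$ of $p$-power order, and $\Fix(\overline g)\subset W\cap\Fix(g)$. The latter set is a union of strata. It is not all of $W$, because $g$ acts nontrivially on the domain $\mco(W)$. So it lies in $\partial$.

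By induction, $\mco(Y')$ has a good splitting $\phi'$. Replacing $\phi'$ by $(\phi')^{1/r}$, which is also good, we may assume that it is $S^{1/r}$-linear. It preserves the radical ideal of $\partial$, so it induces an endomorphism $\phi_\partial$ of $\mco(\partial)_\perf=(A/J)_\perf$. The composition
\[A_\perf\longrightarrow(A/J)_\perf\xrightarrow{\ \phi_\partial\ }(A/J)_\perf\]
is bounded, $A$-linear and $\overline N$-equivariant, and it sends $1$ to $1$. By Lemma~\ref{lem: lifting}, it lifts to an $N$-equivariant bounded splitting $\phi_1$ of $A$. This is an endomorphism of $A_\perf=\mco(W)_\perf$. Conjugating by an element of $G$ that takes $W$ to $W_i$ gives an endomorphism $\phi_i$ of $\mco(W_i)_\perf$, which does not depend on the element chosen.

In a perfect ring, a sum of radical ideals is closed under $p$-th roots, so it is radical. Adjoining the $W_i$ to $Y'$ one at a time, we therefore obtain
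\[\mco(Y)_\perf=\Big\{(f',f_1,\ldots,f_m)\in\mco(Y')_\perf\times\prod_i\mco(W_i)_\perf\ \Big|\ f_i=f'\text{ on }W_i\cap Y'\Big\}.\]
By construction, $\phi=\phi'\times\phi_1\times\cdots\times\phi_m$ preserves this subring. It is $S$-linear and equivariant, and it fixes $1$. It preserves the ideal of each stratum in $Y$, since such a stratum is either some $W_i$ or is contained in $Y'$. Finally, for some $q$ its image lies in $\mco(Y')^{1/q}\times\prod_i\mco(W_i)^{1/q}$, which is a finite $S$-module. So the image is finitely generated, and $\phi$ is bounded.
\end{proof}

\begin{scor}\label{cor: linear}
Let $k$ be any field of characteristic $p$, let $G\subset\GL_n(k)$ be finite, and let $Z\subset\mathbb A^n_k$ be a $G$-stable finite union of linear subspaces. Then $\ufte k[Z]^G$ is finite. In particular, $\ufte k[x_1,\ldots,x_n]^G$ is finite.
\end{scor}

\begin{proof}
Both $k[Z]$ and its ring of invariants commute with extension of the base field. By Lemma~\ref{lem: descent}(a), we may assume that $k$ is algebraically closed. Consider all intersections of components of $Z$ and fixed subspaces of elements of $G$. Those contained in $Z$ form a regular stratification, so Theorem~\ref{thm: stratified} applies.
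\end{proof}

\begin{scor}\label{cor: local}
Let $k$ be algebraically closed, and let $G$ be a finite group of $k$-automorphisms of $S=k[[x_1,\ldots,x_d]]$. Suppose that $\dim\Fix(g)\le1$ for each $g$ of order $p$, as is automatic when $d\le2$. Then $\ufte S^G$ is finite.
\end{scor}

\begin{proof}
Take as strata $\spec S$, the closed point, and the irreducible components of the sets $\Fix(g)$ with $g$ of order $p$. Property (c) holds because $\Fix(g)\subset\Fix(g^p)$. If $W$ is a stratum of dimension one, the normalization of $\mco(W)$ is $k[[t]]$, and $\mco(W)$ contains $k+t^Nk[[t]]$ for some $N$. So $k[[t]]$ is also the weak normalization.
\end{proof}

\subsection{Groups of order \texorpdfstring{$p$}{p}}

For these groups there is a converse to Lemma~\ref{lem: lifting}.

\begin{sprop}\label{prop: cyclic}
Let $S$ be a regular domain, finitely generated over a perfect field $k$. Let $G$ be generated by a $k$-automorphism $g$ of order $p$, and suppose that $Z=\Fix(g)$ has codimension at least two. Then $R=S^G$ has a bounded splitting if and only if $\mco(Z)$ has one.
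\end{sprop}

\begin{proof}
The group acts trivially on $\mco(Z)$. So a bounded splitting of $\mco(Z)$ lifts to an equivariant one of $S$ by Lemma~\ref{lem: lifting}, and this restricts to $R$.

Conversely, let $\phi$ be a splitting of $R$ of level $e$. If $\mfp\in\spec R$ has height at most one, then $R_\mfp\to S_\mfp$ is finite \'etale, so $(S_\mfp)_\perf=S_\mfp\otimes_RR_\perf$. Hence $\phi$ extends to compatible equivariant maps $(S_\mfp)_\perf\to S_\mfp^{1/q}$. As $S$ is normal, these restrict to an equivariant map $S_\perf\to S^{1/q}$. In particular, $\phi$ preserves the ideal $\Tr(S_\perf)$ of $R_\perf$.

This ideal is closed under $p$-th roots, so it is radical. Transfers vanish on $Z$, so by Lemma~\ref{lem: transfer} it is the kernel of $R_\perf\to\mco(Z)_\perf$. The norm of $s\in S$ restricts to $s^p$ on $Z$. Thus the image of $R$ contains $\mco(Z)^p$, and $R_\perf\to\mco(Z)_\perf$ is surjective. It follows that $\phi$ induces a bounded $\mco(Z)^p$-linear endomorphism $\overline\phi$ of $\mco(Z)_\perf$ fixing $1$. Then $\overline\phi^{1/p}$ is a bounded splitting of $\mco(Z)$.
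\end{proof}

\begin{sex}\label{ex: nonlinear}
Let $k$ be algebraically closed, and let the cubic form $f\in k[x,y,z]$ define a supersingular elliptic curve. Let $G=\mbz/p$ act on $S=k[x,y,z,w,u,v]$ by $u\mapsto u+f$ and $v\mapsto v+w$, fixing the other variables. The fixed locus $Z$ is defined by $f=w=0$, so $\mco(Z)$ is a polynomial ring over $k[x,y,z]/(f)$. By Brenner's example and Lemma~\ref{lem: descent}(a), we have $\ufte\mco(Z)=\infty$. Proposition~\ref{prop: cyclic} and Theorem~\ref{thm: criterion} now give $\ufte S^G=\infty$. So Corollary~\ref{cor: linear} fails for nonlinear actions.
\end{sex}

\section{Graded rings of dimension two}\label{sec: curves}

In this section, $k$ is algebraically closed. An irreducible projective curve is \textbf{rational} if its normalization is $\mbp^1$. We use two facts about vector bundles on a smooth projective curve of genus $g$.
\begin{itemize}
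\item If $g\ge1$, the Frobenius direct image of a semistable bundle is semistable \cite[Theorem~2.2]{Sun}.
\item If $g=1$, a nonzero semistable bundle of degree zero contains a line bundle of degree zero \cite{Ati}.
\end{itemize}

\begin{sthm}\label{thm: curves}
Let $R$ be a reduced standard graded $k$-algebra of pure dimension two, and let $C=\proj R$. Then $\ufte R$ is finite if and only if each connected component of $C$ satisfies one of the following conditions.
\begin{enumerate}[label=(\alph*)]
\item All its irreducible components are rational.
\item Its normalization is an ordinary elliptic curve, which maps bijectively onto it.
\end{enumerate}
\end{sthm}

\begin{proof}
Let $\nu:X=\coprod X_i\to C$ be the normalization, with each $X_i$ connected. Let $D\subset X$ be the union of the fibers of $\nu$ having more than one point, viewed as a reduced divisor, and put $D_i=D\cap X_i$. The perfection of $\mco_C$ consists of the functions in the perfection of $\nu_*\mco_X$ that are constant on the fibers of $\nu$. Indeed, near a point of $C$, a function vanishing on the fiber has a power in the conductor.

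Suppose that $\ufte R$ is finite. By Theorem~\ref{thm: criterion}, $R$ has a splitting of some level $e$, which we may take to preserve degrees. It induces an $\mco_C$-linear map $\phi:(\mco_C)_\perf\to\mco_C^{1/q}$ with $\phi(1)=1$. Fix $q'>q$, and write $\mci_{q'}=\mco_X(-D)^{1/q'}$, and similarly for $q$.

The sheaf $\nu_*\mci_{q'}$ lies in $(\mco_C)_\perf$. The restriction of $\phi$ to it is $\nu_*\mco_X$-linear, as can be checked at the generic points. If $f$ is a local section, then $a\phi(f)=\phi(af)$ is constant on the fibers of $\nu$ for every local section $a$ of $\nu_*\mco_X$. Since such sections $a$ separate the points of a fiber, $\phi(f)$ vanishes on $D$. We obtain a map of vector bundles
\[\mci_{q'}\longrightarrow\mci_q\]
on $X$. It is nonzero on each $X_i$, because it fixes $1$ at the generic point.

Suppose that $X_i$ has genus $g\ge1$. On $X_i$, the bundle $\mci_q=F^e_*\mco_{X_i}(-D_i)$ is semistable of rank $q$ and Euler characteristic $1-g-\deg D_i$. Its slope is therefore
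\[g-1-\frac{g-1+\deg D_i}{q}.\]
The slope of $\mci_{q'}$ cannot exceed that of $\mci_q$, so $g=1$ and $D_i=0$. Thus $X_i$ maps bijectively onto a connected component of $C$.

On this curve, both bundles are semistable of degree zero. So the kernel of the map is semistable of degree zero, and it is nonzero since $q'>q$. It contains a line bundle $M$ of degree zero. By adjunction, the inclusion $M\subset F^{e'}_*\mco_{X_i}$ gives $M^{q'}\simeq\mco_{X_i}$. If $X_i$ were supersingular, $M$ would be trivial, and the kernel would contain a nonzero constant. This contradicts $\phi(1)=1$, so $X_i$ is ordinary.

Conversely, suppose that each connected component satisfies (a) or (b). Let $L=\nu^*\mco_C(1)$, let $d_i$ be its degree on $X_i$, and let $m=\prod d_i$. If $X_i$ is elliptic, let $A_i$ be the section ring of $L|_{X_i}$. If $X_i=\mbp^1$, let $A_i=k[s,t]$ with $s$ and $t$ of degree $1/d_i$, so that the part of integer degree is the section ring. We have $R_j=H^0(C,\mco_C(j))$ for $j\gg0$. By the first paragraph, $R_\perf$ is thus the subring of $\prod(A_i)_\perf$ spanned by $k$ and by the homogeneous tuples of positive degree in $\mbz[1/p]$ whose values agree along the fibers of $\nu$.

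We choose a degree-preserving bounded splitting $\phi_i$ of each $A_i$. If $X_i$ is elliptic, then $A_i$ is $F$-split because $X_i$ is ordinary, and we choose any. We do the same if $X_i$ is rational and $D_i=0$.

In the remaining case, let $B_i$ be the quotient of $A_i$ by the squarefree form defining $D_i$. Let $\pi_i$ be the projection of $(B_i)_\perf$ onto the sum of its components of degree in $\frac1m\mbz$. It is $B_i$-linear, since the degrees of $B_i$ lie in $\frac1m\mbz$. To see that it is bounded, embed $B_i$ in its normalization, a product of rings $k[\tau]$ with $\deg\tau=1/d_i$. The image of $\pi_i$ lies in the product of the rings $k[\tau^{1/p^c}]$, where $p^c$ is the largest power of $p$ dividing $m$, and this product is finite over $B_i$. Now $(A_i)_\perf$ is a free $A_i$-module with a basis of monomials that includes $1$. So we may lift $\pi_i$ to a degree-preserving bounded splitting $\phi_i$ of $A_i$.

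Let $\phi=\prod\phi_i$, and let $f\in R_\perf$ be homogeneous of positive degree. If $\deg f\in\frac1m\mbz$, then $\phi(f)$ has the same values on $D$ as $f$. Otherwise $\phi(f)$ vanishes on $D$. In both cases $\phi(f)\in R_\perf$. So $\phi$ restricts to an $R$-linear endomorphism of $R_\perf$ that fixes $1$. Its image lies in a finite $R$-module $\prod A_i^{1/q}$, so it is a bounded splitting of $R$.
\end{proof}

We close by showing that, for graded rings, the sufficient condition of \cite[Remark~4.5]{DMP} is not necessary.

\begin{sex}
Let $R=k[x,y,z]/(xyz(x+y+z))$. By Theorem~\ref{thm: finite field}, $\ufte R\le2$ in every characteristic. Suppose that $R$ had a graded, finite, purely inseparable extension $R'$ that is $F$-pure. Then $\proj R'$ would be a Frobenius split curve, universally homeomorphic to four general lines in the plane. Its components and their intersections are compatibly split, and split varieties are weakly normal \cite[Section~1.2]{BK}. So each component is a copy of $\mbp^1$ with three compatibly split points. But a splitting of $\mbp^1$ is a nonzero section of $\mco(2p-2)$, and it cannot vanish to order $p-1$ at three points. Hence no such $R'$ exists.
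\end{sex}

\end{document}
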